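\documentclass[11pt,reqno]{amsart}
\usepackage[margin=3.3cm]{geometry}
\usepackage{amssymb,mathtools,mathrsfs,enumitem,tikz-cd}
\usepackage[UKenglish]{babel}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathscr{C}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\E}{\mathscr{E}}
\newcommand{\N}{\mathscr{N}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Emb}{\mathbb{S}}
\newcommand{\Path}{\mathbb{P}}
\newcommand{\emb}{\rightarrowtail}
\newcommand{\epi}{\twoheadrightarrow}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pair}[1]{\langle #1\rangle}
\newcommand{\Fraisse}{Fra\"{i}ss\'{e}}
\DeclareMathOperator{\dom}{dom}
\renewcommand{\phi}{\varphi}
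\renewcommand{\theta}{\vartheta}

\begin{document}

\title[Gluing products and homomorphism preservation]{Gluing Products: A Short Proof of the Axiomatic Equi-resource Homomorphism Preservation Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Rossman, a first-order sentence that is preserved under homomorphisms has an existential positive equivalent of no greater quantifier rank. Abramsky and Reggio lifted this result to arboreal adjunctions. Their main theorem says that, under six axioms, every object is a retract of an ``extendable'' one.

We give a short proof of their theorem from weaker hypotheses. The extendable object is built by repeatedly gluing on products. The key strategy is obtained by running an existing strategy along a retraction and overruling it on the new part. Neither the path restriction axiom nor the notion of smooth path is needed. For relational structures, the argument becomes an elementary one-page proof of Rossman's theorem.
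\end{abstract}

\maketitle

\section{Introduction}

\subsection{Summary}
In this paper we give a short proof of the main theorem of Abramsky and Reggio's axiomatic study of homomorphism preservation~\cite{AR24}. That study builds on \emph{game comonads}~\cite{AS21}, which collect the plays of a model-comparison game into a tree-like object, and on \emph{arboreal categories}~\cite{AR23}, which axiomatise such objects. The theorem provides extensions on which a one-sided game, played in both directions, is as strong as the back-and-forth game. An abstract preservation theorem follows from it.

Our proof rests on one gluing statement, Proposition~\ref{p:glue}. It needs less than the original proof: one of the six axioms is dropped and three others are weakened. We quote basic facts about arboreal categories from~\cite{AR23}, but use no result of~\cite{AR24}.

\subsection{Extended discussion}
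{\L}o\'s, Lyndon and Tarski~\cite{Los,Lyndon,Tarski} showed that, up to equivalence, the first-order sentences preserved under homomorphisms are the \emph{existential positive} ones, built from atomic formulas by $\wedge$, $\vee$ and $\exists$. The usual proof by compactness gives no bound on the size of the equivalent sentence. Rossman~\cite{Ros08} obtained the best possible bound on its quantifier rank:

\begin{theorem}\label{t:rossman}
In a relational vocabulary, every sentence of quantifier rank at most $k$ that is preserved under homomorphisms has an existential positive equivalent of quantifier rank at most $k$.
\end{theorem}

Rossman's proof enlarges a structure, by an infinite sequence of amalgamations, to an \emph{extendable} structure that retracts onto it. Abramsky, reporting on joint work with Paine, gave a categorical reading of this construction~\cite{Abr20}. Abramsky and Reggio then carried it out axiomatically~\cite[Theorem~6.9 and Corollary~6.10]{AR24}:\footnote{Numbered references to \cite{AR24} follow its arXiv version. The terms in Theorem~\ref{t:AR} are explained in Sections~\ref{s:arboreal}--\ref{s:axioms}.}

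\begin{theorem}\label{t:AR}
Suppose that a resource-indexed arboreal adjunction between $\E$ and $\C$ satisfies axioms \textup{(E1)--(E2)} and \textup{(A1)--(A4)} of~\cite{AR24}. Then, for every $k>0$, every object of $\E$ has a $k$-extendable cover, and the preservation property \textup{(HP)} holds.
\end{theorem}

We know of no other proof of Theorem~\ref{t:AR}. More recently, Rossman~\cite{Ros25} used a generalised Cai--F\"urer--Immerman construction to prove the analogue of Theorem~\ref{t:rossman} for finite structures. That argument is specific to relational structures and does not construct extendable covers. Conversely, our construction is infinite and says nothing about the finite case.

The plan is as follows. Section~\ref{s:games} proves Theorem~\ref{t:rossman} directly, to show the idea in its simplest form; the later sections do not depend on it. Section~\ref{s:arboreal} collects the background on arboreal categories, and Section~\ref{s:HP} reduces (HP) to the existence of extendable covers. In Section~\ref{s:axioms} we state the axioms and the main result, Theorem~\ref{t:main}, which is proved in Section~\ref{s:proof}.

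\medskip
Three remarks may help the reader to compare this proof with the original.

\begin{description}[leftmargin=*,itemsep=5pt]
\item[Projecting instead of restricting] After a new piece has been glued onto an object~$a$, one has to answer plays that move through both $a$ and the new piece. In~\cite{AR24} the moves outside $a$ are deleted, and a strategy on $a$ answers the rest. This needs an axiom saying that what remains is again a play, in a coherent way (the \emph{path restriction property}), and the resulting coherence checks make up much of~\cite[\S7]{AR24}. We delete nothing. The enlarged object retracts onto $a$, so the strategy on $a$ can answer the image of the whole play. We then overrule its answers on the new piece.

\item[Products] The piece glued on is an $n$-core in~\cite{Ros08}, and part of a cofree coalgebra in~\cite{AR24}. Here it is a product $a\times e$. The first projection gives the retraction and the second gives the overruling answers. The gluing step is therefore defined without reference to any game.

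\item[What is borrowed] The plan of building an extendable object by iterated amalgamation, and of deducing preservation from it, is Rossman's. The abstract definitions, and the corresponding reduction in Section~\ref{s:HP}, are due to Abramsky and Reggio; we include proofs of what we need. Lemma~\ref{l:finite} is the usual counting of types of bounded rank. Combining strategies on the parts of a sum goes back to the composition method~\cite{FV}. What is new is Proposition~\ref{p:glue} and its proof.
\end{description}

\section{Logic fragments and games}\label{s:games}

Fix a finite relational vocabulary and $k>0$. Let $\bar a$ and $\bar b$ be tuples of the same length $j\leq k$ in structures $A$ and $B$. In the \emph{one-sided game} from $(A,\bar a)$ to $(B,\bar b)$ there are $k-j$ rounds. In each round Spoiler appends an element of $A$ to $\bar a$, and Duplicator appends an element of $B$ to $\bar b$. Duplicator wins if $a_l\mapsto b_l$ is at all times a well-defined partial homomorphism. We write $(A,\bar a)\lesssim(B,\bar b)$ if she has a winning strategy, and $\approx$ if this holds in both directions.

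Strategies compose, and every homomorphism is a strategy. So $\lesssim$ is a preorder, and $(A,\bar a)\approx(A',\bar a)$ whenever $A$ is a retract of $A'$. For empty tuples, $A\lesssim B$ holds exactly when $B$ satisfies all the existential positive sentences of rank at most $k$ that are true in $A$; see e.g.~\cite[Theorem~3.2]{AS21}.

\begin{proposition}\label{p:concrete}
If $A\lesssim B$, then there are homomorphisms $A\to A^*$ and $B^*\to B$ such that $A^*$ and $B^*$ satisfy the same sentences of quantifier rank at most $k$.
\end{proposition}

\begin{proof}
Let $A_0=A$ and $B_0=A\times B$. Then $A_0\approx B_0$: in one direction pair each move with its answer in $B$, and in the other direction project. Suppose that $A_i$ and $B_i$ are given. For each pair of tuples $\bar a,\bar b$ of length less than $k$ defining a partial isomorphism between them, glue a fresh copy of $A_i\times B_i$ to $A_i$ by identifying $(a_l,b_l)$ with $a_l$. The result, with the relations inherited from the pieces, is $A_{i+1}$. Define $B_{i+1}$ symmetrically. The projections make each $A_i$ a retract of $A^*=\bigcup_iA_i$, and each $B_i$ a retract of $B^*=\bigcup_iB_i$. Hence $A\to A^*$, $B^*\to B_0\to B$ and $A^*\approx B^*$.

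Pairs of tuples with $(A^*,\bar a)\approx(B^*,\bar b)$ define partial isomorphisms. By the Ehrenfeucht--\Fraisse\ theorem and symmetry, it is enough to show the following: given such a pair of length less than $k$, and $y\in B^*$, there is $z\in A^*$ with $(A^*,\bar az)\approx(B^*,\bar by)$.

Choose $i$ such that $\bar a$ lies in $A_i$ and $\bar by$ in $B_i$. Let $C\subseteq A_{i+1}$ be the copy of $A_i\times B_i$ glued along $\bar a,\bar b$, and put $A'=A_i\cup C$. Projecting the other copies shows that $A'$ is a retract of $A_{i+1}$, hence of $A^*$. Let $x$ be the answer to $y$ given by a winning strategy from $(B_i,\bar b)$ to $(A_i,\bar a)$, and let $z=(x,y)\in C$. We check that $(A',\bar az)\approx(B_i,\bar by)$.

From $B_i$ to $A'$, Duplicator continues that strategy: if it answers $y'$ by $x'$, she plays $(x',y')\in C$. From $A'$ to $B_i$, she takes a strategy witnessing
\[
(A',\bar a)\lesssim(A_i,\bar a)\lesssim(B_i,\bar b)
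\]
and feeds it every move, starting with $z$. On moves in $A_i$ she plays its answer. On moves in $C$ she plays the second coordinate of the move; in particular she answers $z$ by $y$. The two rules agree on $A_i\cap C$, where both send $a_l$ to $b_l$. Every related tuple of $A'$ comes from $A_i$ or from $C$, so it is preserved.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:rossman}]
Let $\phi$ be such a sentence; we may take the vocabulary to be finite. By Proposition~\ref{p:concrete}, $A\vDash\phi$ and $A\lesssim B$ imply $B\vDash\phi$. Up to equivalence there are finitely many existential positive sentences of rank at most $k$. Let $\chi_A$ be the conjunction of those true in $A$. Then $\phi$ is equivalent to the disjunction of the finitely many sentences $\chi_A$ with $A\vDash\phi$. (Empty conjunctions and disjunctions are allowed.)
\end{proof}

\section{Arboreal categories}\label{s:arboreal}

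The material in this section comes from~\cite{AR23}. Categories are taken to be locally small and well-powered.

\subsection{Proper factorisation systems}
A \emph{proper factorisation system} is an orthogonal factorisation system whose left class consists of epimorphisms, called \emph{quotients} ($\epi$), and whose right class consists of monomorphisms, called \emph{embeddings} ($\emb$). It is \emph{stable} if quotients have pullbacks along embeddings and these are again quotients. We use the following standard facts freely. Embeddings compose; if $g\circ f$ is an embedding then so is $f$; sections are embeddings; and a quotient that is an embedding is an isomorphism. The poset of embeddings into $X$, taken up to isomorphism, is denoted by $\Emb X$.

\subsection{Paths}
An object $P$ is a \emph{path} if $\Emb P$ is a finite chain. A \emph{path embedding} is an embedding $P\emb X$ of a path, and these form a subposet $\Path X$ of $\Emb X$.

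\begin{definition}
A category with a stable proper factorisation system is \emph{arboreal} if:
\begin{enumerate}[label=(\roman*)]
\item every set of paths has a coproduct, and an arrow from a path into a non-empty coproduct of paths factors through a coprojection;
\item whenever a composite $P\to Q\to Q'$ of arrows between paths is a quotient, so is its first factor $P\to Q$;
\item every object is the colimit of the diagram of its path embeddings.
\end{enumerate}
\end{definition}

Apart from (iii), we only need the following facts~\cite[Lemmas~3.5, 3.12 and~3.15, Proposition~5.6 and Remark~5.7]{AR23}.\footnote{Jakl and Reggio~\cite{JR26} have amended condition (i) and shown that the basic theory remains valid. Our arguments are not affected by the change.}

\begin{lemma}\label{l:facts}
In an arboreal category:
\begin{enumerate}[label=\textup{(\alph*)}]
\item\label{f:closed} the domain of an embedding into a path, and the codomain of a quotient of a path, are paths;
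\item\label{f:tree} $\Path X$ is a tree, that is, it has a least element and each element has a finite chain below it; the least element is the image of the arrow $0\to X$ from the initial object;
\item\label{f:unique} there is at most one embedding $!\colon P\emb Q$ between given paths $P$ and $Q$;
\item\label{f:join} $\Emb X$ is a complete lattice, and a path embedding lies below the join of a non-empty set $\U\subseteq\Path X$ only if it lies below a member of $\U$.
\end{enumerate}
\end{lemma}

We choose one path from each isomorphism class and use only these. By~\ref{f:unique}, an isomorphism between chosen paths is an identity. So the elements of $\Path X$ are actual arrows, and $m\leq n$ means that $m=n\circ{!}$. By~\ref{f:closed}, every arrow out of a path is a quotient followed by a path embedding.

\subsection{Bisimilarity and arboreal adjunctions}
An arrow $f\colon Z\to Y$ is a \emph{pathwise embedding} if $f\circ z$ is an embedding for each $z\in\Path Z$. It is \emph{open} if, for all path embeddings $z\colon P\emb Z$ and $n\colon Q\emb Y$ with $f\circ z=n\circ{!}$, there is $z'\colon Q\to Z$ such that $z'\circ{!}=z$ and $f\circ z'=n$. Objects $X$ and $Y$ are \emph{bisimilar} if there is a span $X\leftarrow Z\to Y$ of open pathwise embeddings.

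An \emph{arboreal adjunction} consists of an arboreal category $\C$, a category $\E$, and functors $L\colon\C\to\E$ and $R\colon\E\to\C$ with $L\dashv R$. The transpose of $x\colon X\to Ra$ is written $x^\#\colon LX\to a$, and $y\mapsto y^\flat$ is the inverse operation. Thus
\[
(Rf\circ x\circ j)^\#=f\circ x^\#\circ Lj.
\]
A \emph{resource-indexed} arboreal adjunction provides an arboreal adjunction $L_k\dashv R_k$ between $\E$ and a category $\C_k$ for each $k>0$. Theorem~\ref{t:AR} concerns one $k$ at a time. We therefore fix a single arboreal adjunction $L\dashv R$ and omit the index.

\section{Homomorphism preservation theorems}\label{s:HP}

\subsection{The property (HP)}
For $a,b\in\E$, write $a\to^{\C}b$ if there is an arrow $Ra\to Rb$, and $a\leftrightarrow^{\C}b$ if $Ra$ and $Rb$ are bisimilar. The abstract form of Theorem~\ref{t:rossman} is:
\begin{enumerate}[label=\textup{(HP)}]
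\item Let $\D$ be a class of objects of $\E$ that is invariant under $\leftrightarrow^{\C}$. Then $\D$ is upwards closed along the arrows of $\E$ if, and only if, it is upwards closed along $\to^{\C}$.
\end{enumerate}
We say that (HP) holds \emph{relative to} a full subcategory $\E'$ if, for each such $\D$, the two closure properties are equivalent for $\D\cap\E'$ inside $\E'$.

\subsection{Strategies and extendability}
For a path embedding $m\colon P\emb X$, let $i_m\colon S_m\emb X$ be the join in $\Emb X$ of all the path embeddings above $m$. Write $m=i_m\circ m_\star$. Given another path embedding $n\colon P\emb Y$ with the same domain, put
\[
m\lesssim n\quad\Longleftrightarrow\quad\text{there is } f\colon S_m\to S_n \text{ with } f\circ m_\star=n_\star .
\]
This is clearly a preorder. We write $m\approx n$ if $m\lesssim n$ and $n\lesssim m$.

\begin{definition}[{\cite[Definitions~5.14 and~5.17]{AR24}}]
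An object $a\in\E$ is \emph{extendable} if the following holds for every $e\in\E$. Whenever $m\in\Path(Ra)$ and $n\leq n'$ in $\Path(Re)$ satisfy $m\approx n$, there is $m'\geq m$ in $\Path(Ra)$ with $m'\approx n'$. An \emph{extendable cover} of $a$ is a section $a\to a^*$ with $a^*$ extendable.
\end{definition}

A family of arrows $\phi_q\colon\dom q\to Y$, indexed by the path embeddings $q\geq m$, is \emph{compatible} if $\phi_{q'}\circ{!}=\phi_q$ whenever $m\leq q\leq q'$. If moreover $\phi_m=n$, we call it a \emph{strategy from $m$ to $n$}.

\begin{lemma}\label{l:strategy}
Let $m\colon P\emb X$ and $n\colon P\emb Y$ be path embeddings.
\begin{enumerate}[label=\textup{(\alph*)}]
\item\label{s:char} $m\lesssim n$ if, and only if, there is a strategy from $m$ to $n$.
\item\label{s:section} If $f\colon X\to Y$ and $g\colon Y\to X$ satisfy $g\circ f\circ m=m$, then $f\circ m$ is a path embedding and $m\approx f\circ m$. In particular, this holds whenever $f$ is a section.
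\end{enumerate}
\end{lemma}

\begin{proof}
\ref{s:char} By Lemma~\ref{l:facts}\ref{f:join}, the path embeddings that factor through $i_m$ are those comparable with $m$, and $S_m$ is their colimit. A cocone on them is determined by its part above $m$, which may be any compatible family. So arrows out of $S_m$ correspond to compatible families. In particular, if $f$ witnesses $m\lesssim n$, then $i_n\circ f$ gives a strategy.

Conversely, let $\phi$ be a strategy. Factor $\phi_q$ as a quotient followed by a path embedding $p$. Since $n=\phi_q\circ{!}$, we have $p\geq n$, and so $\phi_q$ factors through $i_n$. As $i_n$ is monic, these factorisations form a compatible family with values in $S_n$. The corresponding arrow $S_m\to S_n$ sends $m_\star$ to $n_\star$.

\ref{s:section} The arrow $f\circ m$ is an embedding because $g\circ f\circ m$ is. The two strategies are $q\mapsto f\circ q$ and $q\mapsto g\circ q$.
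\end{proof}

\begin{lemma}\label{l:upgrade}
If $a$ and $b$ are extendable, have a product, and satisfy $a\to^{\C}b\to^{\C}a$, then $a\leftrightarrow^{\C}b$.
\end{lemma}

\begin{proof}
Put $X=Ra$ and $Y=Rb$, so that $X\times Y=R(a\times b)$. Let $\U\subseteq\Path(X\times Y)$ consist of the arrows $\pair{m,n}$, with $m\colon P\emb X$ and $n\colon P\emb Y$ path embeddings, such that $m\circ j\approx n\circ j$ for every embedding $j$ into $P$. This set is downwards closed.

It is also non-empty. Take $f\colon X\to Y$ and $g\colon Y\to X$, and let $m\colon P\emb X$ be the root of $\Path X$. As $0\to P$ is epic, $g\circ f\circ m=m$. Hence $m\approx f\circ m$. The only embedding into $P$ is the identity, so $\pair{m,f\circ m}\in\U$.

Let $Z\emb X\times Y$ be the join of $\U$. By Lemma~\ref{l:facts}\ref{f:join}, the path embeddings into $Z$ are precisely the members of $\U$, so both projections from $Z$ are pathwise embeddings. To see that $Z\to Y$ is open, we must extend a given $\pair{m,n}\in\U$ to some $\pair{m',n'}\in\U$, for a given $n'\geq n$. Going up one step at a time, we may assume that $n'$ covers $n$. Since $a$ is extendable, there is $m'\geq m$ with $m'\approx n'$. Every embedding into $\dom n'$ other than the identity factors through $\dom n$, and so $\pair{m',n'}\in\U$. By symmetry, $Z\to X$ is open too.
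\end{proof}

\begin{proposition}\label{p:HP}
Suppose that $\E$ has binary products and that all its objects have extendable covers. Then \textup{(HP)} holds. It also holds relative to every full subcategory $\E'$ that is closed under $G=LR$ and contains the codomain of each section with domain in $\E'$.
\end{proposition}

\begin{proof}
An arrow $a\to b$ gives $a\to^{\C}b$, and this proves one implication. For the other, let $a\to^{\C}b$. Transposing gives an arrow $Ga\to b$. The unit and counit give $a\to^{\C}Ga\to^{\C}a$. Choose extendable covers $a\to a^*$ and $Ga\to(Ga)^*$. These are sections, so $a^*\to^{\C}(Ga)^*\to^{\C}a^*$, and Lemma~\ref{l:upgrade} yields
\[
a\longrightarrow a^*\ \leftrightarrow^{\C}\ (Ga)^*\longrightarrow Ga\longrightarrow b .
\]
If $\D$ is invariant under $\leftrightarrow^{\C}$ and upwards closed along arrows, then $a\in\D$ therefore implies $b\in\D$. If $a$ and $b$ lie in $\E'$, then so does the whole chain.
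\end{proof}

\section{The axiomatic theorem}\label{s:axioms}

\subsection{Axioms on the category $\E$}
We assume:
\begin{enumerate}[leftmargin=4em]
\item[(E1)] Finite limits and small colimits exist in $\E$.
\item[(E2$^-$)] There is a class $\N$ of monomorphisms of $\E$ such that $g\circ f\in\N$ implies $f\in\N$, and such that the pushout square of any two arrows in $\N$ remains a pushout when pulled back along an arrow in $\N$.
\end{enumerate}

\subsection{Axioms on the adjunction}
We assume:
\begin{enumerate}[leftmargin=4em]
\item[(A1$^-$)] Up to isomorphism, $\C$ has finitely many paths.
\item[(A2)] For each path $P$, the functor $\E(LP,-)$ preserves directed colimits.
\item[(A3$^-$)] For each path embedding $m\colon P\emb Ra$, the transpose $m^\#$ is in $\N$.
\end{enumerate}

\begin{remark}\label{r:compare}
These conditions follow from the axioms of~\cite[\S6]{AR24}, where (E1) and (A2) are the same as here. Axiom (E2) asks for a proper factorisation system on $\E$ in which embeddings are stable under pushout along embeddings, and in which the resulting squares are pullbacks and are stable under pullback along embeddings. This gives (E2$^-$), with $\N$ the class of embeddings. Axiom (A1) is (A1$^-$) together with finiteness of the hom-sets between paths. Axiom (A3) is (A3$^-$) together with a converse for so-called smooth paths. Axiom (A4), the path restriction property, has no counterpart here.
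\end{remark}

\begin{theorem}\label{t:main}
If an arboreal adjunction satisfies \textup{(E1), (E2$^-$), (A1$^-$), (A2)} and \textup{(A3$^-$)}, then every object of $\E$ has an extendable cover.
\end{theorem}

The proof occupies Section~\ref{s:proof}. Together with Proposition~\ref{p:HP}, the theorem gives:

\begin{corollary}\label{c:HP}
Under the same hypotheses \textup{(HP)} holds, both in $\E$ and relative to every subcategory $\E'$ as in Proposition~\ref{p:HP}.
\end{corollary}

By Remark~\ref{r:compare}, applying these two results to each adjunction $L_k\dashv R_k$ proves Theorem~\ref{t:AR}, as well as the relativisation in~\cite[Corollary~6.11(1)]{AR24}.

\subsection{The Ehrenfeucht--\Fraisse\ adjunction}
The weaker axioms are also quicker to verify. Let $\E$ be the category of structures in a finite relational vocabulary $\sigma$, and let $I$ be a new binary relation symbol. The objects of $\C$ are the $(\sigma\cup\{I\})$-structures with a forest order whose chains have at most $k$ elements, such that the entries of any related tuple are pairwise comparable. The arrows are the homomorphisms that preserve roots and the covering relation. Embeddings are the arrows that are embeddings of structures, and paths are the chains.

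The object $RA$ consists of the non-empty sequences in $A$ of length at most $k$, ordered by extension. Pairwise comparable sequences are related when their last entries are, with $I$ read as equality. The structure $LX$ is the $\sigma$-reduct of $X$ modulo the equivalence relation generated by $I$. For this adjunction, $\to^{\C}$ is preservation of existential positive sentences of rank at most $k$, and $\leftrightarrow^{\C}$ is agreement on all sentences of rank at most~$k$; see~\cite{AS21} and~\cite[\S7]{AR23}.

Let $\N$ be the class of injective homomorphisms. Axiom (E1) is standard. For (E2$^-$), pushouts and pullbacks are computed on underlying sets, and pushouts of sets are stable under pullback. A related tuple of a pushout comes from a related tuple in one of the two summands, and this property is inherited by the pulled-back square. Axioms (A1$^-$) and (A2) hold because paths have at most $k$ elements. Finally, let $m\colon P\emb RA$ be a path embedding. If $m(x)$ and $m(y)$ have the same last entry, then they are $I$-related, and hence so are $x$ and $y$. Thus $m^\#$ is injective, which is (A3$^-$). So Corollary~\ref{c:HP} gives Theorem~\ref{t:rossman} again, along with its relativisations.

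\section{Proof of Theorem~\ref{t:main}}\label{s:proof}

Throughout this section we assume the hypotheses of Theorem~\ref{t:main}.

\subsection{Gluing a product}
Given path embeddings $m\colon P\emb Ra$ and $n\colon P\emb Re$, put $u=\pair{m^\#,n^\#}$ and form the following pushout in $\E$.
\begin{equation}\label{eq:glue}
\begin{tikzcd}[column sep=4em]
LP \arrow{r}{u} \arrow{d}[swap]{m^\#} & a\times e \arrow{d}{t}\\
a \arrow{r}{s} & b
\end{tikzcd}
\end{equation}
Since $\pi_1\circ u=m^\#$, the arrows $\id_a$ and $\pi_1$ induce a left inverse of $s$. So $s$ is a section. Also $m^\#\in\N$ by (A3$^-$), and therefore $u\in\N$.

\begin{proposition}\label{p:glue}
If $m\approx n$, then for every $n'\geq n$ in $\Path(Re)$ there is $m'\geq Rs\circ m$ in $\Path(Rb)$ such that $m'\approx n'$.
\end{proposition}

\begin{proof}
Let $\bar m=Rs\circ m$. As $Rs$ is a section, Lemma~\ref{l:strategy} gives $\bar m\approx m\approx n$. Choose a strategy $\gamma$ from $n$ to $m$, and a strategy $\phi$ from $\bar m$ to $n$.

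\smallskip
\emph{From $e$ to $b$.} For $p\geq n$ in $\Path(Re)$, put
\[
\theta_p=\bigl(t\circ\pair{\gamma_p^\#,\,p^\#}\bigr)^\flat\colon\dom p\to Rb .
\]
This family is compatible, and $\theta_n=(t\circ u)^\flat=(s\circ m^\#)^\flat=\bar m$. Define $m'=\theta_{n'}$. Then $m'\circ{!}=\bar m$.

\smallskip
\emph{From $b$ to $e$.} We keep $\phi$ on $a$ and replace it by $\pi_2$ on $a\times e$. Precisely, let $q\colon Q\emb Rb$ be a path embedding above $\bar m$. We claim that there is a unique arrow $\psi_q\colon Q\to Re$ such that, for all arrows $x$ with codomain $LQ$:
\begin{enumerate}[label=(\roman*)]
\item\label{old} if $q^\#\circ x$ factors through $s$, then $\psi_q^\#\circ x=\phi_q^\#\circ x$;
\item\label{new} if $q^\#\circ x=t\circ z$, then $\psi_q^\#\circ x=\pi_2\circ z$.
\end{enumerate}
Pull back the square~\eqref{eq:glue} along $q^\#\in\N$, and let $a_q$ and $c_q$ be the pullbacks of $s$ and $t$. The diagonal of the square is $\bar m^\#=q^\#\circ L{!}$. Since $q^\#$ is monic, the pullback of this diagonal is $L{!}\colon LP\to LQ$. By (E2$^-$), $LQ$ is thus the pushout of
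\[
a_q\xleftarrow{\ (L{!},\,m^\#)\ }LP\xrightarrow{\ (L{!},\,u)\ }c_q .
\]
Conditions \ref{old} and \ref{new} say exactly that $\psi_q^\#$ restricts on $a_q$ and $c_q$ to
\[
a_q\longrightarrow LQ\xrightarrow{\ \phi_q^\#\ }e
\qquad\text{and}\qquad
c_q\longrightarrow a\times e\xrightarrow{\ \pi_2\ }e .
\]
These two arrows agree on $LP$, because $\phi_q^\#\circ L{!}=n^\#=\pi_2\circ u$. The claim follows.

If $\bar m\leq q\leq q'$, then $q^\#=(q')^\#\circ L{!}$ and $\phi_q^\#=\phi_{q'}^\#\circ L{!}$. So $\psi_{q'}\circ{!}$ satisfies \ref{old} and~\ref{new} for $q$, and by uniqueness it equals $\psi_q$. The family $\psi$ is therefore compatible.

\smallskip
\emph{Conclusion.} Write $m'=q\circ h$, with $h$ a quotient and $q$ a path embedding. Then $q\geq\bar m$, because $m'\circ{!}=\bar m$. We have
\[
q^\#\circ Lh=(m')^\#=t\circ\pair{\gamma_{n'}^\#,\,(n')^\#},
\]
so \ref{new} with $x=Lh$ gives $\psi_q\circ h=n'$. As $n'$ is an embedding, so is the quotient $h$, which is thus an identity. Hence $m'=q$ is a path embedding above $\bar m$, with $\psi_{m'}=n'$ and $\theta_{n'}=m'$. The part of $\psi$ above $m'$ is a strategy from $m'$ to $n'$, and the part of $\theta$ above $n'$ is a strategy from $n'$ to $m'$.
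\end{proof}

\subsection{Iterating the construction}
The definition of extendability ranges over all objects $e$. The next lemma reduces it to finitely many cases.

\begin{lemma}\label{l:finite}
For each path $P$, the path embeddings with domain $P$ fall into finitely many $\approx$-classes.
\end{lemma}

\begin{proof}
By (A1$^-$) the length of the chain $\Emb P$ is bounded, and we use downward induction on it. For $m\colon P\emb X$, let $T(m)$ be the set of $\approx$-classes of the covers of $m$ in $\Path X$. By (A1$^-$) and the inductive hypothesis, $T$ takes finitely many values. So it is enough to show that $T(m)=T(n)$ implies $m\lesssim n$. For each cover $m'$ of $m$, choose a strategy from $m'$ to some cover of $n$. Every $q>m$ lies above exactly one cover of $m$. Hence these strategies, together with $\phi_m=n$, form a strategy from $m$ to $n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
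Consider the triples $(e,n,n')$ with $n\leq n'$ in $\Path(Re)$. The requirement that such a triple imposes on an extendable object depends only on the $\approx$-classes of $n$ and $n'$. By Lemma~\ref{l:finite} and (A1$^-$), there is a finite set $W$ of triples that represents all the pairs of classes that occur.

Given $a\in\E$, put $a_0=a$. For each $(e,n,n')\in W$ and each $m\in\Path(Ra_i)$ with $\dom m=\dom n$, the square~\eqref{eq:glue} provides a section $s_\lambda\colon a_i\to b_\lambda$, where $\lambda=(m,e,n,n')$. Let $a_{i+1}$ be the wide pushout of this set of sections, and let $a^*$ be the colimit of the chain $a_0\to a_1\to\cdots$.

All the coprojections of these colimits are sections. Indeed, let $r_\lambda$ be a left inverse of $s_\lambda$. The arrows $\id_{a_i}$ and $r_\lambda$ induce a left inverse $\rho_i$ of $a_i\to a_{i+1}$. The identity of $b_\lambda$ and the arrows $s_\lambda\circ r_\mu$, for $\mu\neq\lambda$, induce a left inverse of $b_\lambda\to a_{i+1}$. The composites $\rho_i\circ\dots\circ\rho_{l}$, for $l\geq i$, induce a left inverse of $h_i\colon a_i\to a^*$. In particular $h_0\colon a\to a^*$ is a section.

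It remains to show that $a^*$ is extendable. Let $(e,n,n')\in W$, and let $m\in\Path(Ra^*)$ satisfy $m\approx n$. By (A2), $m^\#$ factors through some $h_i$, so $m=Rh_i\circ m_i$ for a path embedding $m_i$ into $Ra_i$. By Lemma~\ref{l:strategy}\ref{s:section}, $m_i\approx m\approx n$. Put $\lambda=(m_i,e,n,n')$. Proposition~\ref{p:glue} gives $m'\geq Rs_\lambda\circ m_i$ in $\Path(Rb_\lambda)$ with $m'\approx n'$. The canonical arrow $j\colon b_\lambda\to a^*$ is a section and satisfies $j\circ s_\lambda=h_i$. Therefore $Rj\circ m'$ is a path embedding above $m$, and $Rj\circ m'\approx m'\approx n'$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Abr20}
S.~Abramsky, \emph{Whither semantics?}, Theoretical Computer Science \textbf{807} (2020), 3--14.

\bibitem{AR23}
S.~Abramsky and L.~Reggio, \emph{Arboreal categories: An axiomatic theory of resources}, Logical Methods in Computer Science \textbf{19} (2023), no.~3, 14:1--14:36.

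\bibitem{AR24}
S.~Abramsky and L.~Reggio, \emph{Arboreal categories and equi-resource homomorphism preservation theorems}, Annals of Pure and Applied Logic \textbf{175} (2024), 103423. arXiv:2211.15808.

\bibitem{AS21}
S.~Abramsky and N.~Shah, \emph{Relating structure and power: Comonadic semantics for computational resources}, Journal of Logic and Computation \textbf{31} (2021), no.~6, 1390--1428.

\bibitem{FV}
S.~Feferman and R.~L. Vaught, \emph{The first order properties of products of algebraic systems}, Fund. Math. \textbf{47} (1959), 57--103.

\bibitem{JR26}
T.~Jakl and L.~Reggio, \emph{On the axioms of arboreal categories}, 2026. arXiv:2603.21841.

\bibitem{Los}
J.~{\L}o\'s, \emph{On the extending of models. I}, Fund. Math. \textbf{42} (1955), 38--54.

\bibitem{Lyndon}
R.~C. Lyndon, \emph{Properties preserved under homomorphism}, Pacific J. Math. \textbf{9} (1959), 143--154.

\bibitem{Ros08}
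B.~Rossman, \emph{Homomorphism preservation theorems}, J. ACM \textbf{55} (2008), no.~3, 15:1--15:53.

\bibitem{Ros25}
B.~Rossman, \emph{Equi-rank homomorphism preservation theorem on finite structures}, Computer Science Logic (CSL 2025), LIPIcs, vol.~326, 2025, article~6.

\bibitem{Tarski}
A.~Tarski, \emph{Contributions to the theory of models. III}, Indagationes Math. \textbf{17} (1955), 56--64.

\end{thebibliography}

\end{document}
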